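\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Three simple periodic geodesics shorter than $11d$]{Three non-minimal simple periodic geodesics of length less than $11d$ on a Riemannian $2$-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liokumovich, Nabutovsky and Rotman proved that a Riemannian $2$-sphere of diameter $d$ has three simple periodic geodesics of length at most $20d$. We lower this bound to $11d$. Moreover, the three geodesics can be chosen so that none of them is a local minimum of the length. The earlier bound for three such geodesics involved the area.

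We also show that the constant cannot be smaller than $4$, even if local minima are counted.
\end{abstract}

\maketitle

\section{Main results.}

\begin{theorem}\label{main}
Every smooth Riemannian $2$-sphere $M$ of diameter $d$ has three distinct simple periodic geodesics of length less than $11d$, none of which is a local minimum of the length.
\end{theorem}

Geodesics are non-constant, and are distinct when their images are. We call a simple periodic geodesic a \emph{saddle} if it is not a local minimum, that is, if it is a smooth limit of strictly shorter closed curves. A non-degenerate saddle has positive Morse index.

The existence of three simple periodic geodesics is the theorem of Lyusternik and Shnirelman (see [Gr]). Building on Croke [Cr] and Maeda [M], Nabutovsky and Rotman [NR] bounded the first two lengths by $5d$ and $10d$. Liokumovich, Nabutovsky and Rotman [LNR, Theorem 1.1] bounded the third by $20d$, and we know of no later improvement. Their geodesics may be local minima. For three saddles they obtained the bound $800d\max\{1,\ln(\sqrt A/d)\}$, where $A$ is the area [LNR, Theorem 1.2].

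Theorem \ref{main} improves both estimates. Our saddles need not realize the classical minimax values, since by [L] those values admit no bound in terms of $d$ alone.

In the opposite direction, Balacheff, Croke and Katz [BCK] found spheres on which all periodic geodesics are longer than $2d$. For the third simple geodesic much more is true.

\begin{theorem}\label{lower}
For every $\eps\in(0,1)$ there is a Riemannian $2$-sphere with only two simple periodic geodesics of length at most $(4-\eps)d$.
\end{theorem}

So the optimal constant lies between $4$ and $11$. We do not determine it.

The proof of Theorem \ref{main} keeps the plan of [LNR]: either $M$ can be sliced into short meridians, or a short geodesic obstructs the slicing. We use Croke's convex digons, Maeda's way of crossing a convex disc by a loop on a tail, Maeda's remark that only one of several disjoint discs can have depth above $d/2$, and the sectors of [NR] and [LNR, Proposition 4.1].

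The gain has three sources. First, we realize the third minimax class by curves with three moving meridians instead of four, joined by shortest paths in two trees (Section 3). Second, three digons always suffice, which makes these trees short (Section 4). Third, an obstructing geodesic yields a saddle on each of its sides, and a two-parameter family then yields a third saddle that crosses both (Section 5). The existence of a simple periodic geodesic crossing two disjoint ones, without a length bound, is due to Alves and Mazzucchelli [AM, Theorem C].

In Sections 2--5 we scale the metric so that $d=1$, and we derive a contradiction from the assumption
\begin{equation}\tag{H}
\text{$M$ has at most two saddles of length less than $11$.}
\end{equation}

\section{Curve shortening and the argument of Lyusternik and Shnirelman.}

{\bf 2.1. Families of discs.}
A \emph{disc} is a closed region of $M$ bounded by a rectifiable simple closed curve. We also admit the \emph{trivial} discs $\emptyset$ and $M$, of perimeter $0$. We write $\Omega^*$ for the closure of $M\setminus\Omega$ and $|\gamma|$ for the length of a curve. The distance between two discs is the area of their symmetric difference. A \emph{geodesic disc} is one bounded by a simple periodic geodesic.

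A \emph{family} is a continuous map $x\mapsto\Omega_x$ from an interval, a square or $S^3$ to discs, such that the boundaries of the non-trivial members vary continuously in the Fr\'echet sense (uniformly, after reparametrization). Its \emph{width} is $\sup|\partial\Omega_x|$. A family over $S^3$ is \emph{odd} if $\Omega_{-x}=\Omega_x^*$.

\begin{lemma}\label{smooth}
By moving the boundaries and increasing the width arbitrarily little, one can make the non-trivial members of a family smooth and $C^\infty$-continuous in $x$. One can require either that each new disc lies in the old one, or that an odd family stays odd.
\end{lemma}

\begin{proof}
We use standard facts on conformal maps [P]. Consider a small compact set of parameters with non-trivial discs. Delete a point outside all these discs, and write the metric as $e^w|dz|$ on $\mathbb C$. By Rad\'o's theorem the normalized Riemann maps $f_x$ onto $\Omega_x$ depend continuously on $x$, uniformly on the closed unit disc.

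The boundary is rectifiable, so $|f_x'|$ is at most the Poisson integral of its boundary values. The functions $w\circ f_x$ are equicontinuous. Hence the length of $f_x(\{|z|=r\})$ is at most $(1+o(1))|\partial\Omega_x|$ as $r\to1$, uniformly in $x$.

Replace $\Omega_x$ by $f_x(\{|z|\le r(x)\})$, where $r\le1$ is continuous, close to $1$, and equal to $1$ outside the chosen set. The family becomes $C^\infty$-continuous where $r<1$. By the Kellogg--Warschawski estimates it remains so on any open set where it already was. Repeat this over a locally finite cover of the set of non-trivial members, with summable errors that vanish towards the trivial members. For an odd family, make the complementary change at $-x$ at each step.
\end{proof}

We apply this lemma to every family before running the curve shortening flow on the boundaries. Let $k$ be the inward geodesic curvature and $K$ the Gauss curvature. We need the following facts ([Gr], [Ga]; see also [AM, \S2.1] and [CKMS, \S2.1]).

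\begin{itemize}
\item[(F1)] The flow keeps curves simple, depends continuously on the initial curve, and decreases length at the rate $\int k^2$. Either the curve shrinks to a point in finite time, or it exists forever and $k\to0$ smoothly. In the first case we say that the disc \emph{dies}, and we continue its flow by the appropriate trivial disc. In the second case every sequence of times tending to infinity has a subsequence along which the discs converge smoothly to a geodesic disc, called a \emph{limit}.
\item[(F2)] The flow preserves inclusion and disjointness of discs. A strictly convex disc ($k>0$) stays strictly convex and moves strictly inwards.
\item[(F3)] The area changes at the rate $\int_\Omega K-2\pi$. So discs of small area become $\emptyset$, and becoming $\emptyset$, or $M$, is an open condition in a family.
\item[(F4)] Smooth discs with bounded perimeters and $\int k^2\to0$ subconverge in $C^1$ to a geodesic disc.
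\end{itemize}
In (F4), the Gauss--Bonnet formula bounds the lengths from below and the Arzel\`a--Ascoli theorem gives a limit. The limit is simple and traversed once because $M$ is orientable.

\medskip
{\bf 2.2. The two kinds of geodesic discs.}

\begin{lemma}\label{collar}
Let $D$ be a geodesic disc of perimeter less than $11$. A collar of $\partial D$ in $D$ is foliated by the boundaries of smooth discs $D^s$, $0\le s<s_0$, with $D^0=D$, such that one of the following holds.
\begin{itemize}
\item[(a)] For $s>0$ the disc $D^s$ is strictly convex and $|\partial D^s|<|\partial D|$.
\item[(b)] For every $s$, a disc that contains $D^s$ continues to contain it under the flow.
\end{itemize}
\end{lemma}

\begin{proof}
We use a foliation familiar from the theory of stable minimal surfaces. Let $\lambda$ be the lowest eigenvalue of $-\partial_t^2-K$ on $\partial D$, with eigenfunction $\phi>0$. If $\lambda\ne0$, take the inward normal graphs of $s\phi$. If $\lambda=0$, the implicit function theorem gives graphs $s\phi+O(s^2)$ of constant curvature. In either case, for small $s$, the curvature of a leaf vanishes identically or nowhere. Its sign is that of $-\ell'(s)$, where $\ell(s)=|\partial D^s|$.

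By (H), for small $s_0$ no leaf with $0<s<s_0$ is a saddle. So every zero of $\ell'$ in $(0,s_0)$ is a local minimum of $\ell$. On the interval between two such zeros, the set where $\ell$ is maximal is then both open and closed, so $\ell$ is constant there. Decreasing $s_0$, we get either $\ell'<0$ or $\ell'\ge0$ throughout $(0,s_0)$. The first case is (a). In the second, each $D^s$ is geodesic or has a strictly convex complement, and (F2) gives (b).
\end{proof}

We call $D$ \emph{repelling} in case (a). Otherwise we call $D$ \emph{retaining}, and the discs $D^s$ its \emph{barriers}. The boundary of a repelling disc is a saddle. Thus both discs bounded by a local minimum are retaining.

\medskip
{\bf 2.3. Odd families.}
Here is the form of the Lyusternik--Shnirelman argument that we need. It allows infinitely many local minima.

\begin{proposition}\label{BU}
Under {\rm(H)} there is no odd family of width less than $11$.
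\end{proposition}

\begin{proof}
Suppose that a smoothed odd family has width $L<11$. Let $\mathcal G$ consist of the two trivial discs and the geodesic discs of perimeter at most $L$. This set is compact, the trivial discs are isolated in it, and on the rest convergence is smooth.

There is $\delta>0$ such that any two members of $\mathcal G$ at distance less than $2\delta$ are nested. Otherwise there are pairs of distinct intersecting geodesics converging to a geodesic $\gamma$. Their normalized differences subconverge to a non-zero periodic Jacobi field with a zero. So the lowest eigenvalue on $\gamma$ is negative, and all periodic geodesics near $\gamma$ are saddles. This contradicts (H). We take $\delta$ so small that no other member is within $\delta$ of a trivial disc.

Divide $\mathcal G$ into classes by joining discs through chains with steps less than $\delta$. A chain with the fewest steps is monotone under inclusion, since a term at which the direction changes can be deleted. So no class contains both $\Omega$ and $\Omega^*$. Give each class a sign, with opposite signs for complementary classes. The flow of $\Omega_x$ approaches a single class. Let $\nu(x)$ be its sign, so that $\nu(-x)=-\nu(x)$.

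Let $Y_0$ be the set of $x$ for which $\Omega_x$ dies or has a limit bounded by a local minimum. Then $\nu$ is constant near each point of $Y_0$. If the disc dies, this follows from (F3). Otherwise, barriers on both sides of the limit confine all nearby flows to an annulus of area less than $\delta$.

For each saddle $\sigma_j$ of length less than $11$ ($j\le2$), let $Y_j$ be the set of $x$ with a limit bounded by $\sigma_j$. We claim that $\nu|_{Y_j}$ is continuous. By (F4), $\int k^2\ge c>0$ for smooth discs of perimeter at most $L$ at distance at least $\delta/6$ from $\mathcal G$. Such discs move with speed at most $\int|k|\le(L/c)^{1/2}\int k^2$. So a flow that goes from distance $\delta/6$ to distance $\delta/3$ from $\mathcal G$ loses at least some fixed length $\mu>0$.

Let $x\in Y_j$. At some large time, the discs of $x$ and of all nearby $x'$ are within $\delta/6$ of one class and have perimeter less than $|\sigma_j|+\mu$. If $x'\in Y_j$, its perimeter never falls below $|\sigma_j|$. So it cannot change class, and the claim follows.

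Put $Y_j^\pm=Y_j\cap\{\nu=\pm1\}$ and $G_j(x)=\dist(x,Y_j^-)-\dist(x,Y_j^+)$, with $G_j=0$ if $Y_j$ is empty or undefined. Each $G_j$ is odd, continuous, and non-zero on $Y_j$. The sets $Y_j$ cover $S^3$. Hence $(G_0,G_1,G_2)$ is an odd map $S^3\to\mathbb R^3\setminus\{0\}$, contrary to the Borsuk--Ulam theorem.
\end{proof}

\section{Construction of an odd family from a slicing.}

A \emph{tripod} is a metric tree with three legs. Let $B$ be the closed Euclidean unit disc. We call a disc $N\subset M$ \emph{$\eps$-thin} over a tripod $T$ if there are a homeomorphism $g:B\to N$ and a continuous map $\pi:B\to T$ with two properties. The fibre $\pi^{-1}(t)$ is a chord of $B$ unless $t$ is a vertex. For every finite union $c$ of arcs of a convex curve in $B$,
\begin{equation}\label{crofton}
|g(c)|\le\int_T\#\bigl(c\cap\pi^{-1}(t)\bigr)\,dt+\eps .
\end{equation}
A narrow regular neighbourhood of a piecewise smooth embedded tripod is $\eps$-thin over it. To see this, cut $B$ into an inscribed triangle and three circular segments. Fill each segment with parallel chords, and send them to the short cross-cuts of the strip along one leg.

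An \emph{$\eps$-slicing} consists of disjoint discs $N_-$, $N_+$ that are $\eps$-thin over tripods $T_-$, $T_+$, and a smooth foliation of the annulus between them by arcs $m_\theta$, $\theta\in\mathbb R/\mathbb Z$. These \emph{meridians} are parametrized by $[0,1]$ with constant speed, from $N_-$ to $N_+$. Let $\iota_\pm(\theta)\in\partial B$ correspond under $g_\pm$ to the ends of $m_\theta$. Let $d_\pm(\theta,\theta')$ be the distance in $T_\pm$ between the projections of $\iota_\pm(\theta)$ and $\iota_\pm(\theta')$.

Fix $\theta_0$. For $\theta_0\le\theta_1\le\theta_2\le\theta_3\le\theta_4=\theta_0+1$ put
\begin{equation}\label{cost}
\Lambda=\sum_{j=0}^3|m_{\theta_j}|+d_+(\theta_0,\theta_1)+d_-(\theta_1,\theta_2)+d_+(\theta_2,\theta_3)+d_-(\theta_3,\theta_0).
\end{equation}

\begin{proposition}\label{family}
For every $\eps$-slicing and every $\theta_0$, there is an odd family of width at most $\sup_{\theta_1,\theta_2,\theta_3}\Lambda+3\eps$.
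\end{proposition}

\begin{proof}
\emph{Step 1. Reduction to a contraction.}
The closed arcs $I\subset\mathbb R/\mathbb Z$, together with the empty set and the whole circle, form a $2$-sphere. Its antipodal map is complementation. Let $R_0(I)$ be the union of the meridians over $I$ and the images under $g_\pm$ of the convex hulls of $\iota_\pm(I)$. For a proper arc this disc is bounded by two meridians and the images of two chords. Complementary arcs give complementary discs.

It suffices to contract this $2$-sphere of discs within the stated width. The contraction defines the family on one hemisphere of $S^3$, and complements define it on the other.

\emph{Step 2. The contraction.}
Let $I$ be a union of at most two arcs, and let $\eta>0$ be small. Let $\chi(\theta)$ be the proportion of $[\theta-\eta,\theta+\eta]$ that lies in $I$. Put $R_\eta(I)=\emptyset$ if $\chi\equiv0$, and $R_\eta(I)=M$ if $\chi\equiv1$. Otherwise put
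\[
w_-=\min\{1,3\chi\},\qquad w_+=\min\{1,3-3\chi\}.
\]
Let $o_\pm$ be the barycentre of the points $\iota_\pm(\theta)$ with weight $w_\pm(\theta)\,d\theta$. Let $C_\pm$ be the convex hull of the points $o_\pm+w_\pm(\theta)(\iota_\pm(\theta)-o_\pm)$. The vectors $w_\pm(\iota_\pm-o_\pm)$ have mean zero and span the plane, so $o_\pm\in\Int C_\pm$. The set $C_\pm$ meets $\partial B$ exactly at the points $\iota_\pm(\theta)$ with $w_\pm(\theta)=1$.

Let $c_\pm(\theta)$ be the point of $\partial C_\pm$ on the ray from $o_\pm$ through $\iota_\pm(\theta)$, and define
\[
\Gamma(\theta)=
\begin{cases}
g_-(c_-(\theta)),&\chi(\theta)\le1/3,\\
m_\theta(3\chi(\theta)-1),&1/3\le\chi(\theta)\le2/3,\\
g_+(c_+(\theta)),&\chi(\theta)\ge2/3.
\end{cases}
\]
This is a simple closed curve that depends continuously on $\chi$. Let $R_\eta(I)$ be the disc that it bounds and that contains $g_-(o_-)$.

For a proper arc $I$, the curve $\Gamma$ tends to $\partial R_0(I)$ in the Fr\'echet sense as $\eta\to0$, locally uniformly in $I$. As the length of an arc $I$ tends to $0$, so does the area of $R_\eta(I)$, uniformly in $\eta$. Indeed, either $\chi$ is small or the disc lies near one meridian. The same holds for the complementary area as the length tends to $1$.

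So we obtain a contraction in two stages. First increase $\eta$ from $0$ to a small $\eta_0$. Then replace $I$ by $I\cap[\theta_0,\theta_0+v]$ and let $v$ decrease from $1$ to $0$. All sets that occur have the form $I=[\theta_0,\theta_1]\cup[\theta_2,\theta_3]$, possibly with degenerate arcs.

\emph{Step 3. Lengths.}
On $[\theta_j-\eta,\theta_{j+1}-\eta]$ the function $\chi$ is monotone, and it equals $0$ or $1$ beyond $\theta_j+\eta$. So the part of $\Gamma$ in the annulus has length at most $\sum|m_{\theta_j}|+o(1)$ as $\eta_0\to0$, uniformly.

For the part in $N_-$, we compare the relevant arcs of $\partial C_-$ with the two chords that span the gaps $[\theta_1,\theta_2]$ and $[\theta_3,\theta_4]$. Almost every fibre of $\pi_-$ meets $\partial C_-$ at most twice. The fibres with an end $\iota_-(\theta)$, $|\theta-\theta_j|\le\eta$, lie over a subset of $T_-$ of length $o(1)$. For the other fibres there are three cases.
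\begin{itemize}
\item Both ends are in $I$, or both are in the same gap. Then the fibre misses our arcs.
\item One end is in $I$ and the other in a gap. Then the fibre meets our arcs once, and it crosses the chord of that gap.
\item The ends are in different gaps. Then the fibre crosses both chords.
\end{itemize}
A chord projects to a shortest path in $T_-$. So by \eqref{crofton} this part of $\Gamma$ has length at most $d_-(\theta_1,\theta_2)+d_-(\theta_3,\theta_0)+\eps+o(1)$. The same argument applies in $N_+$, with arcs and gaps exchanged.
\end{proof}

\section{Slicing of $M$ when no short geodesic bounds a retaining disc.}

{\bf 4.1. Three digons suffice.}
Let $p,q\in M$ satisfy $\dist(p,q)=1$. Croke [Cr] cuts $M$ into finitely many convex digons by minimizing segments from $p$ to $q$. We need to control their number.

\begin{lemma}\label{three}
Some two or three minimizing segments from $p$ to $q$ cut $M$ into digons all of whose angles are at most $\pi$.
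\end{lemma}

\begin{proof}
A minimizing segment has unit directions $\xi\in T_pM$ and $\zeta\in T_qM$, both pointing into it. The origin of $T_pM\oplus T_qM$ lies in the convex hull of the pairs $(\xi,\zeta)$. Otherwise, by the first variation formula, we could increase $\dist(p,q)$. Fix finitely many segments whose pairs $(\xi_i,\zeta_i)$ have the origin in their convex hull.

The segments have disjoint interiors, so they are cyclically ordered. Let $\alpha_i$, $\beta_i$ be angular coordinates of $\xi_i$, $\zeta_i$ that increase in this order. Call a set of segments \emph{admissible} if all its digons have angles at most $\pi$. The whole finite set is admissible. Suppose that no admissible subset has fewer than four elements.

In a minimal admissible subset, deleting any element creates an angle greater than $\pi$ at $p$ or at $q$. Two elements for which this happens at the same point must be adjacent. So the subset has exactly four elements. They can be numbered $1,2,3,4$ in cyclic order so that
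\begin{equation}\label{crossed}
\begin{aligned}
\alpha_3<\alpha_1+\pi<\alpha_2+\pi<\alpha_4,\qquad&\alpha_4-\alpha_3\le\pi,\\
\beta_1+\pi<\beta_3<\beta_4<\beta_2+\pi,\qquad&\beta_2-\beta_1\le\pi.
\end{aligned}
\end{equation}

Suppose that a segment $i$ of the finite set lies between $1$ and $2$. If $\beta_3\le\beta_i+\pi\le\beta_4$, then $\{i,3,4\}$ is admissible, which is excluded. Otherwise $i$ can replace $1$ or $2$ in \eqref{crossed}. The same argument applies between $3$ and $4$. So we may assume that $1,2$ are consecutive in the whole finite set, and so are $3,4$.

Say that $i$ has type $p$ if $-\xi_i$ lies strictly between $\xi_3$ and $\xi_4$. Say that $i$ has type $q$ if $-\zeta_i$ lies strictly between $\zeta_1$ and $\zeta_2$. The segments $1,2$ have type $p$, and $3,4$ have type $q$. If a segment $i$ between $2$ and $3$ had neither type, then $\alpha_4-\alpha_i\le\pi$ and $\beta_i-\beta_1\le\pi$, so $\{1,i,4\}$ would be admissible. For $i$ between $4$ and $1$ the same holds with $\{2,3,i\}$. So every segment has a type.

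There is $X\in T_pM$ with $\langle X,\xi_i\rangle\ge-1$ for all $i$, and $\langle X,\xi_i\rangle>1$ for all $i$ of type $p$. If $\alpha_4-\alpha_3<\pi$, define it by $\langle X,\xi_3\rangle=\langle X,\xi_4\rangle=-1$. If $\alpha_4-\alpha_3=\pi$, take a long vector normal to $\xi_3$. Choose $Y\in T_qM$ in the same way for type $q$. Then $\langle X,\xi_i\rangle+\langle Y,\zeta_i\rangle>0$ for all $i$, contrary to the choice of the finite set.
\end{proof}

{\bf 4.2. Convex foliations and tails.}
A \emph{convex polygon} is a disc bounded by geodesic arcs, with at least one corner, and with all corner angles in $(0,\pi)$. A \emph{convex foliation} of a disc $E$ with \emph{centre} $x$ is a foliation of $E\setminus\{x\}$ by closed curves as follows. One leaf is $\partial E$. The others are smooth, strictly convex and shorter than $\partial E$, and their lengths tend to $0$ at $x$.

\begin{lemma}\label{foliation}
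Let $E$ be a convex polygon or a repelling geodesic disc, of perimeter less than $11$. Either $E$ has a convex foliation, or $\Int E$ contains a geodesic disc $Z$ such that $|\partial Z|<|\partial E|$ and $Z^*$ is retaining.
\end{lemma}

\begin{proof}
A collar of $\partial E$ is foliated by shorter strictly convex curves. For a repelling disc this is the definition. For a polygon, push each side inwards by $s\cosh(Ct)$, where $t$ is arclength and $C^2>\max|K|$, and round the corners at scale $s$. The corners make the length decrease to first order in $s$.

Apply the flow to one of these curves. If it shrinks to a point, its positions complete the foliation, after a smoothing at the junction. Otherwise the discs decrease strictly to a geodesic disc $Z$. If $Z^*$ were repelling, the initial disc would be disjoint from a strictly convex disc $(Z^*)^s$. By (F2) the flow would then stay away from the flow of $(Z^*)^s$ only if we chose $s$ large, so instead take $s$ so small that the initial disc contains $((Z^*)^s)^*$. This disc expands under the flow and is strictly larger than $Z$. By (F2) our discs contain it forever, and cannot converge to $Z$. So $Z^*$ is retaining.
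\end{proof}

The collar also shows that a disc in the interior of a convex polygon stays there under the flow.

A \emph{tail} in a convex foliation is an arc transverse to the leaves that joins the centre to a point of $\partial E$, called its \emph{foot}. Every geodesic from the centre, stopped where it first reaches $\partial E$, is a tail. Indeed, a geodesic tangent to a strictly convex leaf lies locally outside it, so a geodesic that is moving outwards cannot become tangent. We can also \emph{slide} a foot a distance $s$ along $\partial E$, by bending the end of the tail along the boundary. This lengthens the tail by at most $s$ plus an arbitrarily small error.

\medskip
{\bf 4.3. The choice of tails.}
For the rest of this section we assume that \emph{no geodesic disc of perimeter at most $2$ is retaining}. The digons $D_i$ of Lemma \ref{three} have perimeter $2$. By Lemma \ref{foliation} they have convex foliations, which we fix. Denote their centres by $x_i$.

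Suppose for now that there are three digons, and let $e_{ij}$ be the common edge of $D_i$ and $D_j$. For a tail $\tau_i$ in $D_i$ we write $t_i$ for its length and $y_i$ for its foot, and we put $h_i=\dist(p,y_i)$ and $t=t_1+t_2+t_3$.

\begin{lemma}\label{tails}
After renumbering the digons and possibly exchanging $p$ and $q$, one can choose tails such that $y_1,y_2$ are interior to $e_{12}$, $y_3$ is interior to $e_{13}$, and $h_1\le h_2$. Moreover, up to arbitrarily small errors, $t\le3/2$ and one of the following holds:
\begin{itemize}
\item[(A)] $h_2+h_3\le1$;
\item[(B)] $h_1+h_3\le1\le h_2+h_3$ and $t_1+t_2+2t_3+h_2-h_1\le3$.
\end{itemize}
\end{lemma}

\begin{proof}
Feet at $p$ or $q$ can be slid off at the end. It is enough to find tails with $t\le3/2$, two of which have a common foot. Indeed, we can then number the digons so that $y_1=y_2$ and $y_3\in e_{13}$, and exchange $p$ and $q$ if necessary to get (A).

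Choose minimizing segments $x_ix_j$. Such a segment meets each edge at most once, since otherwise it would contain the whole edge and be longer than $1$. So either it meets the union of the edges at a single point, and we call it \emph{direct}, or it crosses the two edges of the third digon. A direct segment splits into two tails with a common foot and total length at most $1$.

At least one segment is direct. Otherwise the triangle $x_1x_2x_3$ winds twice around the annulus $M\setminus\{p,q\}$, so it is not simple. Two of its sides then meet away from their common vertex. Being minimizing, one contains the other, say $x_1x_3\subset x_1x_2$. But then $x_1x_3$ is direct.

Let $x_1x_2$ be direct, and put $r_i=\dist(x_i,\partial D_i)$. If $r_3\le1/2$, a shortest tail in $D_3$ finishes the proof. So let $r_3>1/2$. Since $r_i+r_j\le1$ for $i\neq j$, we have $r_1,r_2<1/2$. Thus we are also done if $x_3x_1$ or $x_3x_2$ is direct.

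In the remaining case $x_3x_1$ crosses $e_{23}$, and then crosses $e_{12}$ at a point $y_1$. Likewise $x_3x_2$ crosses $e_{13}$, and then crosses $e_{12}$ at a point $y_2$. Let $\tau_1$, $\tau_2$ be the final parts of these segments. Then $t_1\le1-r_3<1/2$. Exchanging $p$ with $q$ and $1$ with $2$ as needed, we may assume that $h_1+h_2\le1$ and $h_1\le h_2$.

Let $\tau_3$ be the part of $x_3x_2$ in $D_3$, with its foot slid along $e_{13}$ until $h_3=h_2$. The function $\dist(p,\cdot)$ is $1$-Lipschitz, so the sliding distance is at most the length of the part of $x_3x_2$ in $D_1$. Hence $t_2+t_3\le1$ and $t\le3/2$.

If $h_2\le1/2$, then (A) holds. Otherwise (B) holds, unless its last inequality fails. In that event $t_3\le1-t_2$ gives $t_2<t_1+h_2-h_1-1$. Replace $\tau_1$ and $\tau_3$ by minimizing segments to $p$. These lie in $D_1$ and $D_3$. Comparing with paths through $y_1$, we see that their total length is at most $1+2h_1$. The three tails now have total length less than $t_1+h_1+h_2\le3/2$, and two of them have the common foot $p$.
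\end{proof}

{\bf 4.4. The slicing.}
Let $\tau_{12}$ be the path from $x_1$ to $x_2$ formed by $\tau_1$, the arc $y_1y_2$ of $e_{12}$, and $\tau_2$. Define two embedded tripods, each with its own length metric $d_\pm$:
\[
T_-=\tau_{12}\cup y_1p\cup py_3\cup\tau_3,\qquad
T_+=\tau_{12}\cup y_2q\cup qy_3\cup\tau_3 .
\]
Here the connecting arcs run along $e_{12}$ and $e_{13}$. For a point $y$ of $y_1y_2$ at distance $h$ from $p$,
\begin{equation}\label{dpm}
d_-(y,y_3)=h+h_3,\qquad d_+(y,y_3)=2-h-h_3 .
\end{equation}

Consider the following cyclic sequence of paths from $T_-$ to $T_+$.
\begin{enumerate}
\item The points of $\tau_3$, as constant paths, from $y_3$ to $x_3$.
\item The leaves of $D_3$, cut open at $\tau_3$, from $x_3$ out to $\partial D_3$.
\item Paths containing $e_{23}$. The two ends first withdraw along $e_{13}$ from $y_3$ to $p$ and $q$. They then advance along $e_{12}$ to $y_2$, so that the path becomes $\partial D_2$.
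\item The leaves of $D_2$, cut open at $\tau_2$, from $\partial D_2$ in to $x_2$.
\item The points of $\tau_{12}$, from $x_2$ to $x_1$.
\item The leaves of $D_1$, cut open at $\tau_1$, from $x_1$ out to $\partial D_1$.
\item Subarcs of $\partial D_1$. The two ends withdraw from $y_1$ to $y_3$, one through $p$ and the other through $q$.
\end{enumerate}
The initial points of these paths go once around $T_-$, and the final points go once around $T_+$.

This sequence is a limit of $\eps$-slicings. Indeed, the tripods overlap only along $\tau_{12}$ and $\tau_3$, and they leave each of these arcs on opposite sides. So we can push them apart and thicken them to disjoint narrow discs $N_\pm$. The complementary annulus consists of the three digons, slit along their tails, and of narrow regions that join them.

In the slit digons we keep the leaves, except very near the centres and the boundaries. We fill the gaps between $N_-$ and $N_+$ along $\tau_3$ and $\tau_{12}$ by short cross-cuts, which give (1) and (5). We fill the remaining narrow regions along the edges by nearly parallel arcs, which give (3) and (7). As the narrow regions become narrower, the lengths of the meridians and the functions $d_\pm$ converge uniformly to those of the sequence. So it suffices to estimate \eqref{cost} for the sequence itself.

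If there are only two digons, then $x_1x_2$ is direct and gives $\tau_1,\tau_2$ with a common foot. Let $e_{12}$ be an edge containing this foot, and let $e_{13}=e_{23}$ be the other edge. Let $\tau_3$ be a single interior point $y_3$ of that edge. We omit (1) and (2), and in (3) we let a subarc of $\partial D_2$ grow from $y_3$ until its ends meet at $y_2$. Here $t\le1$, and we can arrange (A).

\medskip
{\bf 4.5. The estimate.}
To each path $m_\theta$ we assign a point $z(\theta)\in T_-\cap T_+$. In (1), (2), (4), (5) and (6) it is the common end point. In (3) it is $y_3$ while the ends withdraw, and $y_2$ while they advance. In (7) it is $y_1$. In each case the path, extended in the two trees to $z(\theta)$, is a point or a leaf. Hence
\[
|m_\theta|+d_-(m_\theta(0),z(\theta))+d_+(m_\theta(1),z(\theta))\le2 .
\]
Take for $m_{\theta_0}$ a constant path $z_0$, and put $z_j=z(\theta_j)$. The triangle inequality gives
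\begin{equation}\label{tour}
\Lambda\le6+d_+(z_0,z_1)+d_-(z_1,z_2)+d_+(z_2,z_3)+d_-(z_3,z_0).
\end{equation}

The points $z_j$ lie in order along the following closed tour. It runs from $y_3$ to $x_3$ and back, jumps to $y_2$, runs along $\tau_{12}$ through $x_2$, $y_2$, $y_1$, $x_1$ to $y_1$, and jumps to $y_3$. The metrics $d_\pm$ agree on $\tau_3$ and on $\tau_{12}$. So the signs in \eqref{tour} matter only for the jumps, whose lengths are given by \eqref{dpm}.

\emph{Case} (A). Let $z_0=y_3$, at the start of (1). The jump from $y_1$ to $y_3$ is then measured in $T_-$. Therefore
\[
\Lambda\le6+2t+\max\{h_2+h_3,\,2-h_2-h_3\}+(h_2-h_1)+(h_1+h_3)=8+2t\le11 .
\]

\emph{Case} (B). Let $z_0$ be a point of $y_1y_2$, regarded as a path in (5). Let $s_i$ be its distance from $x_i$ along $\tau_{12}$. By the last inequality of (B) and by $t\le3/2$, we can choose $z_0$ so that $s_1+t_3\le3/2$ and $s_2+t_3\le3/2$.

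Starting from $z_0$, the tour has three parts separated by the jumps. They contain $x_1$, $x_3$ and $x_2$, in this order. A part that contains none of $z_1,z_2,z_3$ can be skipped. We bound $\Lambda-6$ as follows.
\begin{itemize}
\item If each part contains one point, the first jump is measured in $T_-$ and the second in $T_+$. The bound is
\[
2t+(h_2-h_1)+(h_1+h_3)+(2-h_2-h_3)=2t+2 .
\]
\item If the part of $x_3$ is empty, the bound is $2(s_1+s_2)\le2t+2$.
\item Otherwise, if the part of $x_2$ is empty, the return from $y_3$ to $z_0$ is measured in $T_-$. The bound is $2(s_1+t_3)+2\max\{1,h_1+h_3\}$.
\item Otherwise the part of $x_1$ is empty, and the passage from $z_0$ to $y_3$ is measured in $T_+$. The bound is $2(s_2+t_3)+2\max\{1,2-h_2-h_3\}$.
\end{itemize}
Each of these is at most $5$, so again $\Lambda\le11$.

There is also a margin that does not depend on the tails. Choose $\kappa\in(0,1/2)$ such that every point within $\kappa$ of a centre lies on a leaf of length less than $1$. If one of $z_1,z_2,z_3$ is within $\kappa$ of a centre, then the $6$ in \eqref{tour} can be replaced by $5$. Otherwise the tour can turn back at distance $\kappa$ from each centre. So $\Lambda\le11-2\kappa$, up to the errors in Lemma \ref{tails}.

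Take these errors and $\eps$ small compared with $\kappa$. Proposition \ref{family} then gives an odd family of width less than $11$, which contradicts Proposition \ref{BU}.

\section{Three saddles when a short geodesic bounds a retaining disc.}

{\bf 5.1. Sectors.}
Let $D$ be a geodesic disc of perimeter $\ell\le4$. Let $z\in D$ be at the largest distance $\rho\le1$ from $\partial D$. The directions of the shortest segments from $z$ to $\partial D$ have the origin in their convex hull. So two or three of these segments divide the angle at $z$ into parts at most $\pi$. They meet $\partial D$ orthogonally and cut $D$ into convex polygons, which we call \emph{sectors}. The \emph{base} of a sector is its side on $\partial D$. If the base has length $a$, the perimeter is $a+2\rho$.

Call a sector \emph{good} if it has a convex foliation. A shortest segment from the centre to $\partial D$ cannot meet the segments from $z$. So it is a tail of length at most $\rho$, with its foot in the base. We use two operations on a good sector $S$, both variants of Maeda's homotopy [M].

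\emph{Removing $S$.} Let $\Omega\subset D$ be a disc that properly contains $S$, such that $\partial S\cap\partial\Omega$ is an arc containing the base. Cut out of $\Omega$ a thin slit that grows along the tail from the foot to the centre. Then cut out also the inside of a leaf, and let the leaf grow until it is very close to $\partial S$. Two thin fingers remain along $\partial S\cap\partial\Omega$, and we withdraw them. This joins $\Omega$ to the closure of $\Omega\setminus S$ by a family of width less than
\begin{equation}\label{remove}
|\partial\Omega|+a+4\rho .
\end{equation}

\emph{Shrinking $S$ to $y$.} Let an arc of $\partial D$ of length $b$ join the foot to a point $y$. Start from $S$, together with a thin strip along any part of this arc outside the base. Replace $S$ by the inside of a shrinking leaf, attached to $y$ by a thin strip along the tail and the arc. Finally withdraw the strip towards $y$. This family has width less than
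\begin{equation}\label{shrink}
a+4\rho+2b .
\end{equation}

Both bounds are strict, and so absorb the thickness of the strips. The reason is that only the part of the tail outside the current leaf is used, and leaves near the centre are short.

Suppose that all sectors except possibly one, $E$, are good. Remove them from $D$, starting with the one whose base is longer, of length $a$. The first removal leaves a disc of perimeter $\ell-a+2\rho$. So by \eqref{remove} we get a family from $D$ to $E$ of width less than
\begin{equation}\label{both}
\max\{\ell+a+4\rho,\ \ell+6\rho\}.
\end{equation}

{\bf 5.2. Counting saddles in a disc.}
Let $n(D)$ be the number of saddles of length less than $11$ in $\Int D$, plus one if $D$ is repelling. The next lemma is a mountain pass argument; compare [CKMS, \S2.2].

\begin{lemma}\label{pass}
Suppose that a family of discs in $D$, of width less than $11$, joins $D$ to a sector $E$. Then either $D$ is repelling, or $\Int D$ contains a saddle of length less than $11$ that does not lie in $E$.
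\end{lemma}

\begin{proof}
Suppose that neither holds. Extend the family slightly so that it ends in $\Int E$, and smooth it inside $D$. The flow keeps all its discs in $D$. Let $U$ be the set of parameters whose discs eventually lie in $\Int E$. This set is open and contains the last parameter. It does not contain the first, whose disc contains a barrier $D^s\not\subset E$.

A parameter outside $U$ has a limit $Z\subset D$. A periodic geodesic in $E$ cannot touch $\partial E$, so $Z\not\subset E$. By our supposition $Z=D$ or $\partial Z$ is a local minimum. So $Z$ is retaining, and it has a barrier $Z^s\not\subset E$. The discs of all nearby parameters eventually contain $Z^s$. Hence the complement of $U$ is open too, which is impossible on an interval.
\end{proof}

\begin{lemma}\label{count}
If $\ell\le4$, then $n(D)\ge1$. If $\ell\le2$ and $n(D)=1$, then all sectors of $D$ are good.
\end{lemma}

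\begin{proof}
By compactness there is a geodesic disc $D'\subset D$ of least area among those of perimeter at most $4$. Either $D'=D$ or $D'\subset\Int D$, so $n(D)\ge n(D')$. Let $E$ be a sector of $D'$ with the longest base. The other sectors have bases of length at most $2$, and so perimeters at most $4$. They are good, by Lemma \ref{foliation} and the choice of $D'$. The bound \eqref{both} is at most $10$, so Lemma \ref{pass} gives $n(D')\ge1$.

Now let $\ell\le2$ and $n(D)=1$. All sectors have perimeter at most $4$. A sector that is not good contains a saddle of length less than $11$ in its interior, by Lemma \ref{foliation} and the first assertion. So there is at most one such sector $E$. If there is one, remove the others. The bound \eqref{both} is at most $8$, and Lemma \ref{pass} gives $n(D)\ge2$, a contradiction.
\end{proof}

{\bf 5.3. Contraction to a boundary point.}
A \emph{contraction of $D$ to $y\in\partial D$} is a family of discs in $D$ that joins $D$ to a very small disc, such that all its members contain a fixed neighbourhood of $y$ in $D$.

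\begin{lemma}\label{based}
Let $\ell\le2$, and let all sectors of $D$ be good.
\begin{itemize}
\item[(i)] If $\rho\le1/2$, then for all $y$ in some open arc there is a contraction to $y$ of width less than $3+4\rho$.
\item[(ii)] For every $y$ interior to a base, there is a contraction to $y$ of width less than $4+4\rho$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Keep a sector with the longest base and remove the others. Their bases have length at most $1$, so \eqref{both} is at most $3+4\rho$. Then shrink the remaining sector to any $y$ near its foot, using \eqref{shrink}.

(ii) Denote the sectors by $S_i$ and the lengths of their bases by $a_i$. Let $y$ lie in the base of $S_1$, at distance $b$ from the foot along this base. If $b\le1$, remove the other sectors and shrink $S_1$ to $y$. Since $\rho\le1$, both \eqref{both} and \eqref{shrink} are at most $4+4\rho$.

If $b>1$, let $J$ be the arc that runs from $y$, away from the foot, to the end of the base. Then $|J|<a_1-1$. Let $S_2$ be the sector adjacent at that end. First remove $S_1$, but keep the part of a finger that runs along $J$. The width is less than $\ell+a_1+4\rho\le4+4\rho$. Next remove $S_3$, if it exists. The width is less than
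\[
(\ell-a_1+2\rho+2|J|)+a_3+4\rho<2+6\rho\le4+4\rho .
\]
Finally shrink $S_2$ to $y$. The width is less than $a_2+4\rho+2(a_2+|J|)<4+4\rho$, because $a_2+|J|<1$.
\end{proof}

{\bf 5.4. End of the proof of Theorem \ref{main}.}
By Section 4, some simple periodic geodesic $\gamma$ of length at most $2$ bounds a retaining disc $D_+$. Put $D_-=D_+^*$. Then (H) gives $n(D_+)+n(D_-)\le2$. By Lemma \ref{count}, $n(D_\pm)=1$ and all sectors on both sides are good. Thus there are exactly two saddles $\sigma_\pm$ of length less than $11$. They bound disjoint discs $K_+\subset\Int D_+$ and $K_-\subset D_-$.

The inradii of $D_\pm$ satisfy $\rho_++\rho_-\le1$. Apply Lemma \ref{based}(i) to a side with inradius at most $1/2$, and apply (ii) to the other side with the same point $y$. We get families $\Omega_\pm(s)$, $0\le s\le1$, that grow from small discs at $y$ to $D_\pm$. The sum of their widths is less than
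\[
7+4(\rho_++\rho_-)\le11 .
\]

Push both families slightly away from $\gamma$, except along a short arc at $y$. Then $\Omega(s,s')=\Omega_+(s)\cup\Omega_-(s')$ is a family of discs over the square. Apply a diffeomorphism close to the identity that moves $\gamma$ into $\Int D_+$, so that it lies strictly between $K_+$ and $K_-$. We take the initial discs, the pushes and the smoothing small enough for the following to hold. The width is less than $11$. The disc $\Omega(s,s')$ misses $K_+$ when $s=0$, and contains $K_+$ in its interior when $s=1$. The same is true for $K_-$ and $s'$.

Let $A_0$ be the set of parameters whose discs eventually miss $K_+$ under the flow. Let $A_1$ be the set of those whose discs eventually contain $K_+$ in their interior. Both conditions persist, by (F2). So $A_0$ and $A_1$ are disjoint open sets that contain opposite sides of the square. Define $B_0$ and $B_1$ in the same way from $K_-$.

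Let $Y$ be the closed set of parameters that lie in none of these four sets. It is not empty. Indeed, by the Poincar\'e--Miranda theorem the functions
\[
\dist(\cdot,A_1^c)-\dist(\cdot,A_0^c),\qquad\dist(\cdot,B_1^c)-\dist(\cdot,B_0^c)
\]
have a common zero, and such a zero lies in $Y$.

For a parameter in $Y$ the disc never dies, and its boundary always meets both $K_+$ and $K_-$. Let $Z$ be a limit. Then $\partial Z$ meets both discs, so it differs from $\sigma_\pm$ and is a local minimum. It cannot be tangent to $\sigma_\pm$, so it enters the interiors of both discs.

Hence $Z$ and $Z^*$ have barriers that each meet both $K_+$ and $K_-$. For all nearby parameters, the flowing disc eventually contains the first barrier, and its complement contains the second. So these parameters lie in $Y$. Thus $Y$ is a non-empty, proper, open and closed subset of the square. This contradiction refutes (H) and proves Theorem \ref{main}. \qed

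\section{Spheres with a long third simple periodic geodesic.}

\begin{proof}[Proof of Theorem \ref{lower}]
For small $\lambda>0$ consider the metric of revolution
\[
g=f(\varphi)^2d\varphi^2+\sin^2\varphi\,d\theta^2,\qquad0\le\varphi\le\pi .
\]
Here $f$ is smooth, $\lambda\le f\le1$, $f=1$ near $0$ and $\pi$, and $f=\lambda$ on $[\lambda^2,\pi-\lambda^2]$. Any two points can be joined through either pole. So the diameter is the distance between the poles, $d=\int f\,d\varphi=\pi\lambda+O(\lambda^2)$. Pairs of opposite meridians form a circle of periodic geodesics of length $2d$. The equator has length $2\pi>4d$.

Every other geodesic has a Clairaut constant $c=\sin\varphi_0\in(0,1)$ and oscillates between $\varphi_0$ and $\pi-\varphi_0$. Between consecutive turning points, $\theta$ advances by
\[
\Theta(c)=\int_{\varphi_0}^{\pi-\varphi_0}\frac{c\,f(\varphi)\,d\varphi}{\sin\varphi\sqrt{\sin^2\varphi-c^2}}<\pi ,
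\]
since the integral equals $\pi$ for $f\equiv1$. If the geodesic is periodic and simple, it winds once around the axis. The number of its turning points is even, and is therefore at least four.

Its length is at least $2\pi c$. So if the length is at most $4d$, then $\varphi_0=O(\lambda)$. In that case the length is at least
\[
4(d-2\lambda^2-2\lambda\varphi_0)=4d\,(1-O(\lambda)).
\]
Fix $\lambda$ so small that the pairs of meridians are the only simple periodic geodesics of length at most $(4-\eps)d$.

Near the meridians, the full return map to the equator, with signed $c$, is
\[
(\theta,c)\mapsto\Bigl(\theta-2c\int_0^\pi\frac{1-f}{\sin^2\varphi}\,d\varphi+O(c^3),\ c\Bigr).
\]
The integral is positive. So the pairs of meridians form a non-degenerate critical circle of the length functional, parametrized by $\theta\in\mathbb R/\pi\mathbb Z$.

Now let $g_s=(1+s\sin^2\varphi\cos2\theta)^2g$. By the Lyapunov--Schmidt reduction, the periodic geodesics of $g_s$ near this circle correspond to the critical points of a function $2d+sC\cos2\theta+O(s^2)$ on $\mathbb R/\pi\mathbb Z$. Here $C>0$, and the error is measured in $C^2$. For small $s>0$ there are exactly two critical points.

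Finally, let $s\to0$. Simple periodic geodesics of $g_s$ of length at most $(4-\eps)\operatorname{diam}g_s$ subconverge to simple periodic geodesics of $g$ of length at most $(4-\eps)d$. So for small $s$ they all lie near the critical circle, and only the two found above occur.
\end{proof}

\section{Concluding remarks.}

Proposition \ref{family} does not use (H). For a smooth slicing by meridians of length at most $L$ between two points, the shortest of which has length $L_0$, it gives odd families of width at most $3L+L_0+\eps$. The corresponding bound in [LNR, \S2.4] is $4L$.

In Section 4 the constant $11$ consists of $6$ for three convex leaves and $5$ for the paths that join them. In Section 5 the same constant arises from a different count. It is natural to ask whether the optimal constant in Theorem \ref{main} is $4$. A proof would have to avoid curves that contain three whole leaves of length close to $2d$.

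\medskip
\noindent\textbf{Correction to the proof of Lemma \ref{foliation}.} The passage from ``If $Z^*$ were repelling'' to the end of that proof should read as follows. If $Z^*$ were repelling, then for small $s>0$ the initial disc would contain the complement of the strictly convex disc $(Z^*)^s$. This complement is strictly larger than $Z$ and expands under the flow. By (F2) our discs would contain it forever, and could not converge to $Z$. So $Z^*$ is retaining.

\end{document}
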